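\documentclass[12pt, a4paper, parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Yo}{\mathrm{Yo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator*{\colim}{colim}
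\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof of the coarse Segal localization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the localization theorem of Bunke and Caputi for
equivariant coarse topological and algebraic $K$-homology. Precomposition with
the fixed points of a conjugacy class preserves equivariant coarse homology
theories, so the theorem can be checked on orbits. The proof uses no
Bredon-style approximation and removes both hypotheses on the fixed point
subspace. We also reprove the localization theorems for Bredon-style theories,
by comparing two colimits term by term.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the question of when an equivariant coarse homology
theory sends the inclusion of a fixed point subspace to an equivalence. The
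model for such results is Segal's localization theorem in equivariant
$K$-theory \cite[Prop.~4.1]{segalk}. Its coarse version is due to Bunke and
Caputi \cite{bc}.

We work with $\infty$-categories and in the framework of \cite{bekw}. The facts
needed from there are stated in Section~\ref{sec:conv}.

Let $G$ be a finite group, $\gamma$ a conjugacy class, and $(\gamma)$ the prime
ideal of the representation ring $R(G)$ consisting of the virtual characters
which vanish on $\gamma$. Let $X$ be a $G$-bornological coarse space and
$X^{\gamma}:=\bigcup_{g\in\gamma}X^{g}$. We write $\cL$ for the localizing
subcategory of equivariant coarse motives generated by the products of an orbit
with a space with trivial action (Definition~\ref{def:L}). The Coarse Segal
Localization Theorem \cite[Thm.~4.11]{bc} concerns equivariant coarse
$K$-homology, twisted by an arbitrary motive $T$ and localized at $(\gamma)$.
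It says that
\[
K\cX^{G}_{T,(\gamma)}(X^{\gamma})\to K\cX^{G}_{T,(\gamma)}(X)
\]
is an equivalence under the following conditions:
\begin{enumerate}
\item[(a)] The motive of $X$ lies in $\cL$.
\item[(b)] The motive of $X^{\gamma}$ lies in $\cL$.
\item[(c)] The map from $X^{\gamma}$ to the big family $\{X^{\gamma}\}$ of its
thickenings is an equivalence of motives.
\end{enumerate}
In Theorem~\ref{thm:segal} we prove this assuming only (a). This last condition
cannot be omitted, see Example~\ref{ex:sharp}.

The argument in \cite{bc}, which is the only earlier proof known to us, passes
through a second homology theory. For an equivariant coarse homology theory $E$
it constructs a motivic orbit functor, a coend $E^{\mathrm{Bredon}}$, and a
comparison map $E^{\mathrm{Bredon}}\to E$, and it shows that this map is an
equivalence on $\cL$. Localization for $E^{\mathrm{Bredon}}$ is derived from an
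identity for Kan extensions followed by excision along $\{X^{\gamma}\}$, which
requires (c). The result is then transferred to $E$ at both $X$ and
$X^{\gamma}$, which requires (a) and (b).

None of these steps is needed. The functor $X\mapsto E(X^{\gamma})$ is itself an
equivariant coarse homology theory (Lemma~\ref{lem:fix}), so its map to $E$ can
be tested on the generators of $\cL$. The $\gamma$-fixed point subspace of a
generator is the whole space or is empty. It therefore suffices to show that $E$
vanishes on the generators of the second kind (Theorem~\ref{thm:general}). For
localized $K$-homology we do this in Section~\ref{sec:top}, using an explicit
polynomial in a permutation representation in place of
\cite[Prop.~3.7]{segal}. In Section~\ref{sec:alg} the same proof yields the
algebraic theorems \cite[Thms.~4.15 and 4.17]{bc}, for all groups and twists.

Bunke and Caputi also prove Coarse Abstract Localization Theorems I, II and
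II$'$ for Bredon-style theories \cite[Thms.~4.1, 4.3 and 4.6]{bc}. In
Section~\ref{sec:bredon} we obtain all three from one observation about the
terms of a coend, again without (c). That section and the rest of the proof are
independent of each other.

Several ingredients are not new. Testing on orbits is the cell induction
familiar from the classical localization theorems \cite{segalk},
\cite[Ch.~III]{td}, and termwise comparison of coends is standard in
equivariant homotopy theory, compare \cite{dl}. The verification of the axioms
in Lemma~\ref{lem:fix} follows the one for the fixed points of a subgroup in
\cite[Lem.~3.1]{bc}. Proposition~\ref{prop:res} is a version of
\cite[Props.~4.10 and 4.14]{bc}, whose idea goes back to Segal. The product in
Lemma~\ref{lem:eta} is the device used in theorems of Burnside and Blichfeldt on
values of characters, see \cite{brauer}. Our contribution is to make
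$X\mapsto X^{\gamma}$ act on homology theories and thereby to bypass the
approximation. No result of \cite{bc} is assumed.

\section{Fixed points of a conjugacy class}

\subsection{Conventions}\label{sec:conv}

Let $G$ be a group. We write $G\BC$ for the category of $G$-bornological coarse
spaces, and we view the objects of $\BC$ as having trivial action. Invariant
subsets carry the induced structures. For $X$ in $G\BC$ we let $\cC^{G}_{X}$ be
the poset of invariant entourages. For $U$ in $\cC^{G}_{X}$ the space $X_{U}$ is
obtained from $X$ by replacing its coarse structure with the one generated by
$U$. For $S$ in the category $G\Orb$ of transitive $G$-sets, $S_{min,max}$ is
$S$ with the minimal coarse structure and the maximal bornology.

Let $\bC$ be a cocomplete stable $\infty$-category. A functor
$E\colon G\BC\to\bC$ is an equivariant coarse homology theory
\cite[Def.~3.10]{bekw} if it satisfies the following axioms for every $X$.
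\begin{enumerate}
\item Coarse invariance: $E$ sends the projection
$\{0,1\}_{max,max}\otimes X\to X$ to an equivalence.
\item Excision: $E(\emptyset)\simeq 0$, and $E(X)$ is the push-out of
\[
E(Z)\leftarrow\colim_{i}E(Z\cap Y_{i})\to\colim_{i}E(Y_{i})
\]
for every complementary pair $(Z,(Y_{i})_{i})$. Such a pair consists of an
invariant subset and a filtered family of invariant subsets such that
$Z\cup Y_{i}=X$ for some $i$, and every thickening $U[Y_{i}]$ is contained in
some $Y_{j}$.
\item Vanishing on flasques: $E(X)\simeq 0$ if $X$ has an endomorphism $f$ close
to $\id_{X}$ such that $\bigcup_{n}(f^{n}\times f^{n})(U)$ is an entourage for
every entourage $U$, and every bounded set is disjoint from some $f^{n}(X)$.
\item $u$-continuity: $\colim_{U\in\cC^{G}_{X}}E(X_{U})\to E(X)$ is an
equivalence.
\end{enumerate}

The motive functor $\Yo^{s}_{G}\colon G\BC\to G\Sp\cX$ has the following two
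properties \cite[Sec.~4]{bekw}.
\begin{enumerate}
\item[(M1)] Restriction along $\Yo^{s}_{G}$ is an equivalence from the
$\infty$-category of colimit-preserving functors $G\Sp\cX\to\bC$ to the full
subcategory of $\Fun(G\BC,\bC)$ of equivariant coarse homology theories.
\item[(M2)] $\Yo^{s}_{G}$ is symmetric monoidal for a tensor product on
$G\Sp\cX$ which preserves colimits in each variable.
\end{enumerate}
We use the same symbol for a theory and for its extension to motives. By (M1)
and (M2), the twist $E_{T}(X):=E(T\otimes\Yo^{s}_{G}(X))$ of $E$ by a motive $T$
is again an equivariant coarse homology theory.

\begin{ddd}\label{def:L}
We let $\cL$ be the smallest full stable subcategory of $G\Sp\cX$ which is
closed under colimits and contains $\Yo^{s}_{G}(S_{min,max}\otimes Z)$ for all
$S$ in $G\Orb$ and $Z$ in $\BC$.
\end{ddd}

Since the motives of spaces generate $\Sp\cX$, this is the category denoted by
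$G\Sp\cX\langle G\Orb\otimes\Sp\cX\rangle$ in \cite{bc}.

\subsection{The fixed point functor}

Let $\gamma$ be a conjugacy class of $G$. We write $\cF(\gamma)$ for the family
of subgroups which are disjoint from $\gamma$. Let $X$ be in $G\BC$.

\begin{ddd}
The subspace $X^{\gamma}$ of $X$ consists of the points whose stabilizer meets
$\gamma$.
\end{ddd}

This subspace is invariant and is preserved by equivariant maps. Hence
$(-)^{\gamma}$ is an endofunctor of $G\BC$, and the inclusions form a natural
transformation to the identity. For an invariant subspace $Y$ of $X$ we have
$Y^{\gamma}=Y\cap X^{\gamma}$.

Let $E\colon G\BC\to\bC$ be an equivariant coarse homology theory.

\begin{lem}\label{lem:fix}
The functor $X\mapsto E(X^{\gamma})$ is an equivariant coarse homology theory.
\end{lem}

\begin{proof}
Put $A:=X^{\gamma}$. Each axiom at $X$ follows from the same axiom for $E$.
\begin{enumerate}
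\item We have $(\{0,1\}_{max,max}\otimes X)^{\gamma}=\{0,1\}_{max,max}\otimes A$.
\item We have $\emptyset^{\gamma}=\emptyset$. A complementary pair
$(Z,(Y_{i})_{i})$ on $X$ restricts to the complementary pair
$(Z\cap A,(Y_{i}\cap A)_{i})$ on $A$. The excision square of $E$ for the latter
is the required square.
\item An endomorphism witnessing that $X$ is flasque is equivariant, so it
restricts to $A$. The restriction witnesses that $A$ is flasque.
\item For $U$ in $\cC^{G}_{X}$ let $P_{U}$ be the poset of invariant entourages
of $(X_{U})^{\gamma}$. This space has the same underlying set and bornology as
$A$, so $((X_{U})^{\gamma})_{V}=A_{V}$ for $V$ in $P_{U}$. The poset
$\cC^{G}_{A}$ is the directed union of the $P_{U}$, because each of its elements
$V$ lies in $\cC^{G}_{X}$ and hence in $P_{V}$. Therefore
\[
\colim_{U\in\cC^{G}_{X}}E((X_{U})^{\gamma})
\simeq\colim_{U\in\cC^{G}_{X}}\ \colim_{V\in P_{U}}E(A_{V})
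\simeq\colim_{V\in\cC^{G}_{A}}E(A_{V})\simeq E(A)\ .\qedhere
\]
\end{enumerate}
\end{proof}

\section{Localization theorems}

\subsection{Localization for general coarse homology theories}

Let $G$ be a group with a conjugacy class $\gamma$, let $E\colon G\BC\to\bC$ be
an equivariant coarse homology theory, and let $X$ be in $G\BC$.

\begin{theorem}\label{thm:general}
Assume:
\begin{enumerate}
\item $E((G/H)_{min,max}\otimes Z)\simeq 0$ for all $H$ in $\cF(\gamma)$ and $Z$
in $\BC$.
\item $\Yo^{s}_{G}(X)$ lies in $\cL$.
\end{enumerate}
Then $E(X^{\gamma})\to E(X)$ is an equivalence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fix} and (M1), the transformation $E((-)^{\gamma})\to E$
extends to a transformation of colimit-preserving functors on $G\Sp\cX$. The
motives at which it is an equivalence form a stable subcategory closed under
colimits. So it suffices to treat the generators $Y=(G/H)_{min,max}\otimes Z$ of
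$\cL$. All stabilizers of $Y$ are conjugate to $H$. If $H$ meets $\gamma$, then
$Y^{\gamma}=Y$ and the map is the identity. Otherwise $Y^{\gamma}=\emptyset$,
and both $E(Y^{\gamma})$ and $E(Y)$ vanish.
\end{proof}

\subsection{Localization for Bredon-style theories}\label{sec:bredon}

We first recall the definitions from \cite[Sec.~3]{bc}. Let
$\Yo\colon\BC\to\Spc\cX$ be the unstable non-equivariant motive functor, and
consider functors
\[
E\colon G\Orb\to\Fun^{\mathrm{colim}}(\Spc\cX,\bC)\ ,\qquad
N\colon G\Orb^{op}\to\Spc\cX\ .
\]
Their coend is by definition a colimit over the twisted arrow category
\cite[Sec.~2]{ghn}, whose objects are the morphisms $S\to S'$ of $G\Orb$:
\begin{equation}\label{eq:coend}
E^{G}(N):=\colim_{S\to S'}E(S)(N(S'))\ .
\end{equation}
For $X$ in $G\BC$ put $X^{(S)}:=\Hom_{G}(S,X)$. Evaluation at a point of $S$
embeds this set into $X$. It is given the coarse structure induced from $X$ and
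the bornology induced by the sets $GB$ with $B$ bounded in $X$. The Bredon-style
theory associated to $E$ is $E^{G}(X):=E^{G}(S\mapsto\Yo(X^{(S)}))$.

Let $\cF$ be a family of subgroups, that is, a set of subgroups closed under
conjugation and passage to subgroups. An $\cF$-orbit is an orbit with
stabilizers in $\cF$. One says that $E$ vanishes on $\cF$ if $E(S)\simeq 0$ for
all $\cF$-orbits $S$. Let $f\colon N\to N'$ be a morphism in
$\Fun(G\Orb^{op},\Spc\cX)$.

\begin{prop}\label{prop:coend}
Assume:
\begin{enumerate}
\item $E$ vanishes on $\cF$.
\item $f$ is an equivalence at every orbit which is not an $\cF$-orbit.
\end{enumerate}
Then $E^{G}(f)$ is an equivalence.
\end{prop}

\begin{proof}
Consider the term of \eqref{eq:coend} indexed by $S\to S'$. If $S'$ is an
$\cF$-orbit, then so is $S$, and $E(S)\simeq 0$. If not, then $f_{S'}$ is an
equivalence. In both cases $E(S)(f_{S'})$ is an equivalence.
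\end{proof}

Let $N^{\cF}$ be the left Kan extension of the restriction of $N$ to the full
subcategory of orbits which are not $\cF$-orbits. For $X$ in $G\BC$ put
$E^{G}(\{X^{\gamma}\}):=\colim_{U\in\cC^{G}_{X}}E^{G}(U[X^{\gamma}])$.

\begin{theorem}[Coarse Abstract Localization Theorems I, II and II$'$]
\mbox{}
\begin{enumerate}
\item If $E$ vanishes on $\cF$, then $E^{G}(N^{\cF})\to E^{G}(N)$ is an
equivalence.
\item If $E$ vanishes on $\cF(\gamma)$, then $E^{G}(X^{\gamma})\to E^{G}(X)$ and
$E^{G}(\{X^{\gamma}\})\to E^{G}(X)$ are equivalences for every $X$ in $G\BC$.
\end{enumerate}
\end{theorem}

\begin{proof}
A Kan extension from a full subcategory does not change the values on that
subcategory. So Proposition~\ref{prop:coend} gives the first assertion.

For the second, let $A$ be an invariant subspace with
$X^{\gamma}\subseteq A\subseteq X$. If the stabilizers of $S$ meet $\gamma$,
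then every equivariant map $S\to X$ takes values in $X^{\gamma}$. Hence
$A^{(S)}=X^{(S)}$, where the bornologies agree because $G(B\cap A)=GB\cap A$. By
Proposition~\ref{prop:coend}, $E^{G}(A)\to E^{G}(X)$ is an equivalence. This
applies to $A=X^{\gamma}$, and to $A=U[X^{\gamma}]$ for the cofinal set of
invariant entourages $U$ containing the diagonal.
\end{proof}

\subsection{The topological case}\label{sec:top}

In this section $G$ is finite. We recall the equivariant coarse homology theory
$K\cX^{G}=K\circ\bV^{G}$ of \cite[Thm.~6.3]{be}, with coefficients in Hilbert
spaces. For $Y$ in $G\BC$, an object of the $C^{*}$-category $\bV^{G}(Y)$ is a
Hilbert space $M=\bigoplus_{y\in Y}M_{y}$ with a unitary action of $G$ such that
$gM_{y}=M_{gy}$, and such that $\bigoplus_{y\in B}M_{y}$ is finite-dimensional
for bounded $B$. The morphisms are the norm limits of bounded equivariant
operators whose matrices are supported on an entourage.

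About the $K$-theory functor $K$ we use two standard facts \cite{cank}:
unitarily isomorphic functors induce the same map on homotopy groups, and a
direct sum of functors induces the sum of the maps.

A finite-dimensional unitary representation $V$ of $G$ defines an endofunctor
$V\otimes-$ of $\bV^{G}(Y)$, with $(V\otimes M)_{y}=V\otimes M_{y}$ and the
diagonal action. This makes $\pi_{*}K\cX^{G}(Y)$ an $R(G)$-module. The
localization $K\cX^{G}_{(\gamma)}$ is an equivariant coarse homology theory with
\begin{equation}\label{eq:loc}
\pi_{*}K\cX^{G}_{(\gamma)}(Y)\cong\big(\pi_{*}K\cX^{G}(Y)\big)_{(\gamma)}
\qquad\text{for $Y$ in $G\BC$,}
\end{equation}
and $K\cX^{G}_{T,(\gamma)}$ is its twist by $T$.

\begin{rem}
The proof below applies to any equivariant coarse homology theory satisfying
\eqref{eq:loc}. In \cite{bc} the localization is defined as
$K\cX^{G}\otimes_{R}R_{(\gamma)}$ for the ring spectrum $R=K\cX^{G}(*)$, which
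acts through the tensor product above. Since $-\otimes_{R}R_{(\gamma)}$
preserves colimits, it commutes with twisting.

One can also avoid ring spectra. The functors $V\otimes-$ are natural in $Y$, so
$[V^{+}]-[V^{-}]$ is represented by the endomorphism
$K(V^{+}\otimes-)-K(V^{-}\otimes-)$ of $K\cX^{G}$. Take a sequence in which each
element of the countable set $R(G)\setminus(\gamma)$ occurs infinitely often.
The mapping telescope of the corresponding endomorphisms satisfies
\eqref{eq:loc}.
\end{rem}

Let $H$ be a subgroup of $G$, let $\eta$ be in $R(G)$, and let $Y$ be in $G\BC$.

\begin{prop}\label{prop:res}
If $\eta_{|H}=0$, then $\eta$ annihilates
$\pi_{*}K\cX^{G}((G/H)_{min,max}\otimes Y)$.
\end{prop}

\begin{proof}
Put $S:=G/H$. An entourage of $S_{min,max}\otimes Y$ only relates points with
the same coordinate in $S$. Hence every morphism $f$ in
$\bV^{G}(S_{min,max}\otimes Y)$ is block diagonal, with blocks $f_{s}$ for $s$
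in $S$. For a representation $W$ of $H$, let $W_{s}$ be the fibres of the
$G$-bundle $G\times_{H}W\to S$. We define an endofunctor $W\odot-$ by
\begin{equation}\label{eq:odot}
(W\odot M)_{(s,y)}:=W_{s}\otimes M_{(s,y)}\ ,\qquad
(W\odot f)_{s}:=\id_{W_{s}}\otimes f_{s}\ ,
\end{equation}
with the diagonal action of $G$. This preserves equivariance and does not
increase supports or norms, so it is well defined.

An isomorphism of $G$-bundles, applied fibrewise, commutes with block diagonal
morphisms and so gives an isomorphism of these functors. Direct sums of
representations give direct sums of functors. Thus $W\mapsto(W\odot-)_{*}$
extends to an additive map
\[
R(H)\to\End\big(\pi_{*}K\cX^{G}(S_{min,max}\otimes Y)\big)\ .
\]
For a representation $V$ of $G$, the isomorphism $G\times_{H}V\cong S\times V$,
$[g,v]\mapsto(gH,gv)$, identifies $V_{|H}\odot-$ with $V\otimes-$. So $\eta$
acts by the image of $\eta_{|H}=0$.
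\end{proof}

\begin{lem}\label{lem:eta}
For every $H$ in $\cF(\gamma)$ there is $\eta$ in $R(G)\setminus(\gamma)$ with
$\eta_{|H}=0$.
\end{lem}

\begin{proof}
Let $n:=[G:H]$, let $p$ be the class of the permutation representation
$\C[G/H]$, and put
\[
\eta:=(1-p)(2-p)\cdots(n-p)\ .
\]
The character of $p$ counts fixed points in $G/H$. An element of $H$ has between
$1$ and $n$ fixed points, so the character of $\eta$ vanishes on $H$, and hence
$\eta_{|H}=0$. An element of $\gamma$ has no fixed point, so the character of
$\eta$ takes the value $n!$ on $\gamma$.
\end{proof}

Let $\gamma$ be a conjugacy class of $G$, let $T$ be in $G\Sp\cX$, and let $X$
be in $G\BC$.

\begin{theorem}[Coarse Segal Localization Theorem]\label{thm:segal}
Assume:
\begin{enumerate}
\item $G$ is finite.
\item $\Yo^{s}_{G}(X)$ lies in $\cL$.
\end{enumerate}
Then $K\cX^{G}_{T,(\gamma)}(X^{\gamma})\to K\cX^{G}_{T,(\gamma)}(X)$ is an
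equivalence.
\end{theorem}

\begin{proof}
Let $H$ be in $\cF(\gamma)$. By Lemma~\ref{lem:eta},
Proposition~\ref{prop:res} and \eqref{eq:loc}, we have
$K\cX^{G}_{(\gamma)}((G/H)_{min,max}\otimes Y)\simeq 0$ for all $Y$ in $G\BC$.
By (M2), for every $Z$ in $\BC$ the colimit-preserving functor
\[
T\mapsto K\cX^{G}_{(\gamma)}\big(T\otimes\Yo^{s}_{G}((G/H)_{min,max}\otimes Z)\big)
\]
therefore vanishes on the motives of spaces. By (M1) it vanishes on all $T$. So
Theorem~\ref{thm:general} applies to $E=K\cX^{G}_{T,(\gamma)}$.
\end{proof}

\begin{ex}\label{ex:sharp}
The second assumption is needed. Let $\gamma\neq\{e\}$, let $T$ be the tensor
unit, and let $X$ be $G$ with the left action and the maximal coarse structure
and bornology. Then $X^{\gamma}=\emptyset$. On the other hand, $\bV^{G}(X)$ is
equivalent to the category of finite multiples of the regular representation.
So $\pi_{0}K\cX^{G}(X)\cong R(G)$ as an $R(G)$-module, and its localization at
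$(\gamma)$ is not zero.
\end{ex}

\subsection{The algebraic case}\label{sec:alg}

Now $G$ is an arbitrary group. Let $Q$ be a commutative ring, and let $\bA$ be a
symmetric monoidal $Q$-linear additive category with a strict $G$-action
preserving these structures. We consider the equivariant coarse homology theory
$K\bA\cX^{G}=K\circ\bV^{G}_{\bA}$ of \cite[Sec.~8]{bekw}, where $K$ is
non-connective algebraic $K$-theory. Again, isomorphic functors induce the same
map on homotopy groups, and direct sums of functors induce sums.

Up to equivalence, an object of $\bV^{G}_{\bA}(Y)$ is a family
$(M_{y})_{y\in Y}$ in $\bA$, with finitely many non-zero members over each
bounded set, together with isomorphisms $gM_{y}\to M_{gy}$ satisfying the
cocycle condition. The morphisms are the equivariant matrices supported on an
entourage.

Let $R_{Q}(G)$ be the Grothendieck ring, with respect to direct sums, of
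representations of $G$ on finitely generated free $Q$-modules. It acts on
$\pi_{*}K\bA\cX^{G}(Y)$ by $(V\otimes M)_{y}=V\otimes_{Q}M_{y}$. By \cite{symm}
this action comes from the action of the commutative ring spectrum
$K\bA\cX^{G}(*)$. For a prime ideal $I$ of $R_{Q}(G)$ one can therefore form the
localized theory $K\bA\cX^{G}_{(I)}$, which satisfies the analogue of
\eqref{eq:loc}.

Let $\gamma$ be a conjugacy class of $G$, let $T$ be in $G\Sp\cX$, and let $X$
be in $G\BC$.

\begin{theorem}\label{thm:alg}
Assume:
\begin{enumerate}
\item For every $H$ in $\cF(\gamma)$ there is $\eta$ in $R_{Q}(G)\setminus I$
with $\eta_{|H}=0$ in $R_{Q}(H)$.
\item $\Yo^{s}_{G}(X)$ lies in $\cL$.
\end{enumerate}
Then $K\bA\cX^{G}_{T,(I)}(X^{\gamma})\to K\bA\cX^{G}_{T,(I)}(X)$ is an
equivalence.
\end{theorem}

\begin{proof}
Read entry by entry with tensor products over $Q$, the formulas \eqref{eq:odot}
define an endofunctor of $\bV^{G}_{\bA}((G/H)_{min,max}\otimes Y)$ for each
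representation $W$ of $H$ on a finitely generated free $Q$-module. No finiteness
of $G/H$ is involved. The second paragraph of the proof of
Proposition~\ref{prop:res} then shows, word for word, that $R_{Q}(G)$ acts on
$\pi_{*}K\bA\cX^{G}((G/H)_{min,max}\otimes Y)$ through its restriction to
$R_{Q}(H)$. By the first assumption,
$K\bA\cX^{G}_{(I)}((G/H)_{min,max}\otimes Y)\simeq 0$ for all $H$ in
$\cF(\gamma)$ and $Y$ in $G\BC$. As in the proof of Theorem~\ref{thm:segal},
(M1) and (M2) extend this vanishing to the twist by $T$, and
Theorem~\ref{thm:general} applies.
\end{proof}

Lemma~\ref{lem:eta} verifies the first assumption in the following case.

\begin{kor}\label{kor:alg}
Assume:
\begin{enumerate}
\item $G$ is finite and $Q=\C$.
\item $\Yo^{s}_{G}(X)$ lies in $\cL$.
\end{enumerate}
Then $K\bA\cX^{G}_{T,(\gamma)}(X^{\gamma})\to K\bA\cX^{G}_{T,(\gamma)}(X)$ is an
equivalence.
\end{kor}

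\begin{rem}
In \cite[Thm.~4.15]{bc} there are two cases. In the first, $G$ is finite and the
motives of $X$ and $X^{\gamma}$ lie in $\cL$. In the second, $T$ is the motive
of $G_{can,min}$ and both motives lie in the subcategory of $\cL$ obtained by
allowing only bounded $Z$ in Definition~\ref{def:L}. Theorem~\ref{thm:alg}
contains both cases, and Corollary~\ref{kor:alg} contains \cite[Thm.~4.17]{bc}.
\end{rem}

\end{document}
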